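\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\re}{\mathfrak{Re}\,}
\newcommand{\im}{\mathfrak{Im}\,}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathscr{S}}

\begin{document}

\title{\Large\bf On Self-Similar Blow-Up for Supercritical Dissipative Pseudo-Differential Systems}
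\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
We consider on $\R^d$, $d\geq 3$, the system
$$
\partial_t u+A(D)u+P(D)\sum_{|\alpha|=\kappa}\partial_x^\alpha Q_\alpha(u,u)=0,
$$
where $A(D)$ is dissipative of order $\sigma>\kappa$ and the quadratic term conserves the $L^2$ norm. First, under an algebraic condition on a single Fourier triad, we show that in the whole supercritical range $\sigma<\kappa+d/2$ one can add to any given $A(D)$ a skew-adjoint multiplier of order $\sigma$ so that the system has an exactly self-similar singular solution, and solutions with Schwartz data which blow up along it. The nonlinearity, the scaling and the energy identity are unchanged, and there is no force. Secondly, we deduce that global regularity holds for all dissipative operators of order $\sigma$ if and only if $\sigma\geq\kappa+d/2$. The Navier--Stokes and electron MHD nonlinearities satisfy the condition.\\

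{\bf MSC 2020:} 35S10, 35B44, 35C06, 35K55, 35Q30.
\end{abstract}

\section{Introduction}

This paper is concerned with large solutions of the system
\begin{align}\label{PDE}
\partial_t u+A(D)u+P(D)Q(u)=0,\ \ u=P(D)u,\ \ u(0,x)=u_0,
\end{align}
where $u(t,x)\in\R^n$, $x\in\R^d$, $d\geq3$, and
$$
Q(u)=\sum_{|\alpha|=\kappa}\partial_x^\alpha Q_\alpha(u,u),\ \ \kappa\geq1,
$$
with symmetric bilinear maps $Q_\alpha:\R^n\times\R^n\to\R^n$. The constraint $P(\xi)$ is a real orthogonal projection which is smooth, even and homogeneous of degree $0$ on $\R^d\setminus\{0\}$, for instance the identity or the Leray projection.

By a symbol of order $\sigma$ we mean a smooth $n\times n$ matrix function on $\R^d\setminus\{0\}$, positively homogeneous of degree $\sigma$, such that
\begin{align}\label{real}
A=PAP,\ \ \ A(-\xi)=\overline{A(\xi)}.
\end{align}
It is called {\it skew} if $A^*=-A$, and {\it dissipative} if
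$$
\re\langle A(\xi)e,e\rangle\gtrsim|\xi|^\sigma|e|^2,\ \ e\in\Ran P(\xi).
$$
We always take $\sigma>\kappa$, so that \eqref{PDE} is semilinear, and we put $\beta=\sigma-\kappa$. The scaling of \eqref{PDE} is $u\mapsto c^\beta u(c^\sigma t,cx)$. The $L^2$ norm is supercritical when $\beta<d/2$.

Chen, Wang, Wang and Wong \cite{CWWW} developed the local theory, in modulation and Sobolev spaces, for scalar dissipative pseudo-differential equations with polynomial nonlinearities. When the nonlinearity does not increase the $L^2$ norm, they obtained global solutions for large data and $L^2$-subcritical powers, and for small data and derivative nonlinearities. The question which remains is whether dissipativity and the energy inequality can control large solutions for a given supercritical nonlinearity.

The principal example is the Navier--Stokes nonlinearity. With $A=|\xi|^\sigma P$, solutions are global for $\sigma\geq1+d/2$ by Lions \cite{Li69}, and logarithmically beyond by \cite{Ta09,BMR14}. For $d=3$ and $\sigma=2$, Leray \cite{Le34} proposed self-similar singularities, which were excluded by Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{NRS96} and by Tsai \cite{Ts98}. Blow-up in the presence of the energy identity is known for dyadic models \cite{Ch08}, for Tao's averaged nonlinearity \cite{Ta16}, and for the complex Ginzburg--Landau equation, where the self-similar solutions found by Plech\'a\v c and \v Sver\'ak \cite{PS01} were verified with computer assistance in \cite{DF24}. The work closest to ours is that of Miller \cite{Mi23}, who kept $u\cdot\nabla u$, restricted the velocity to a set of Fourier modes and polarizations, and proved blow-up for $\sigma<\log3/(3\log2)\approx0.53$. With an external force, blow-up was obtained for small $\sigma$ in \cite{CMZ24}, and recently for $\sigma=2$ by OpenAI \cite{OA26}, see also Lei and Ren \cite{LR26}. As reported in \cite{LR26}, Alp\"oge and Buckmaster have announced an unforced, discretely self-similar blow-up for $\sigma=2$.

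Each of these constructions is made for one particular equation. We give a criterion which applies to a general $Q$, to every dissipative $A$, and to every supercritical order. Let $q(\xi)=\sum_{|\alpha|=\kappa}\xi^\alpha Q_\alpha$. For $k_1+k_2+k_3=0$, with indices modulo $3$, the trilinear form
$$
c_j(e_1,e_2,e_3)=e_j\cdot q(k_j)(e_{j+1},e_{j-1})
$$
measures the energy exchanged by the $j$-th wave of the triad. Our hypotheses are the following.

\begin{itemize}
\item[\rm (H1)] $(Q(u),u)_{L^2}=0$ for all real $u=P(D)u\in H^\infty$.

\item[\rm (H2)] There are non-collinear $k_1,k_2,k_3$ with sum zero and real subspaces $E_j\subset\Ran P(k_j)$ such that
\begin{itemize}
\item[\rm (a)] $e''\cdot q(k_j)(e,e')=0$ for all $e,e',e''\in E_j$, $j=1,2,3$;
\item[\rm (b)] on $E_1\times E_2\times E_3$ we have $c_2\not\equiv0$, and the rational function $c_1/c_2$ depends on each of $e_1,e_2,e_3$.
\end{itemize}
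\end{itemize}

Polarizing (H1) and testing on wave packets gives $c_1+c_2+c_3=0$. Condition (a) says that parallel waves polarized in $E_j$ do not interact. It is automatic when $\kappa\geq2$, see the Appendix. Condition (b) says that the polarizations affect the proportions in which energy is exchanged.

\begin{thm}\label{thma}
Assume (H1), (H2) and $\kappa<\sigma<\kappa+d/2$. For every dissipative symbol $A$ of order $\sigma$ there is a skew symbol $S$ of order $\sigma$ with the following properties.
\begin{itemize}
\item[\rm (i)] There is a real $\cU\neq0$, with $\langle\xi\rangle^s\widehat{\cU}\in L^1$ for all $s$, such that
\begin{align}\label{selfsim}
u_*(t,x)=(T-t)^{-\beta/\sigma}\,\cU\big((T-t)^{-1/\sigma}x\big)
\end{align}
solves \eqref{PDE} with $A+S$ in place of $A$.

\item[\rm (ii)] Let $B$ be any bounded measurable matrix function satisfying \eqref{real}, for instance $B=0$. There are $u_0\in\sS$ and $T<\infty$ such that the solution of \eqref{PDE} with $A+S+B$ in place of $A$ belongs to $C([0,T);H^\infty)$ and satisfies
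\begin{align}\label{asymp}
\lim_{t\uparrow T}\big\|(T-t)^{\beta/\sigma}u\big(t,(T-t)^{1/\sigma}\,\cdot\,\big)-\cU\big\|_\infty=0 .
\end{align}
In particular $\|u(t)\|_\infty\sim(T-t)^{-\beta/\sigma}$ as $t\uparrow T$.
\end{itemize}
\end{thm}

Together with a classical energy estimate, this gives the exact threshold.

\begin{thm}\label{thmb}
Assume (H1), (H2) and $\sigma>\kappa$. Then \eqref{PDE} has a global smooth solution for every dissipative $A$ of order $\sigma$ and every $u_0=P(D)u_0\in H^\infty$ if and only if $\sigma\geq\kappa+d/2$.
\end{thm}

\begin{cor}\label{cor}
Theorems \ref{thma} and \ref{thmb} apply in the following cases.
\begin{itemize}
\item[\rm (i)] Navier--Stokes: $Q=\nabla\cdot(u\otimes u)$ with the Leray projection. The threshold is $1+d/2$.
\item[\rm (ii)] Electron MHD: $d=3$, $Q=\nabla\times\nabla\cdot(u\otimes u)$ with the Leray projection. The threshold is $7/2$.
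\item[\rm (iii)] The unconstrained system $P=I$, $Q=\nabla\cdot(u\otimes u)+\frac12\nabla|u|^2$. The threshold is $1+d/2$.
\end{itemize}
\end{cor}

\begin{rem}\rm
\begin{itemize}
\item[(i)] For every $1<\sigma<5/2$ we obtain on $\R^3$ an autonomous, scale invariant system
$$
\partial_tu+u\cdot\nabla u+\nabla p+(-\Delta)^{\sigma/2}u+S(D)u=0,\ \ {\rm div}\,u=0,
$$
which has the same energy identity as for $S=0$ and a singularity of Leray's form. For $\sigma=2$ and $S=0$ no such profile exists \cite{Ts98}. A conservative dispersive term can therefore create self-similar singularities, in contrast with the regularizing effect of fast rotation \cite{BMN99}.

\item[(ii)] In case (iii) of Corollary \ref{cor}, take $B=\chi(\xi)(I-A-S)$ with a cut-off $\chi$ equal to $1$ near $0$. The full symbol is then in the class $S^\sigma$ and its real part is $\gtrsim\langle\xi\rangle^\sigma$. So the analogue for systems of \cite[Theorem 1.7(iii)]{CWWW} is false for large data. The norm of $u$ diverges in every modulation space $M^s_{p,1}$, $s\geq0$, since these embed in $L^\infty$.

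\item[(iii)] Hypothesis (H2) cannot simply be dropped. The Appendix gives a nonzero nonlinearity satisfying (H1) for which solutions are global in part of the supercritical range, for all dissipative $A$. Scalar equations never satisfy (H2)(b) and are not covered here.

\item[(iv)] The multiplier $S$ is constructed in the proof. It is large, anisotropic and nonlocal. We make no claim about blow-up for $S=0$.
\end{itemize}
\end{rem}

The profile consists essentially of three wave packets of width $h\ll1$, at the frequencies $k_j$. We choose $S$ to vary on the angular scale $h$ in such a way that the limiting three-wave system has an explicit Gaussian soliton. Its linearization is a conditional expectation operator and can be analyzed with Hermite polynomials. Using (H2)(b), we adjust $S$ so that the soliton drifts to high frequencies, and the energy identity shows that the drift is compatible with a positive dissipation exactly when $\beta<d/2$. The picture is borrowed from optics, where parametric solitons \cite{KS74} and the self-frequency shift of solitons \cite{Go86} are classical. The view of a self-similar profile as a weakly damped, slowly contracting soliton is suggested by \cite{PS01}. As an intermediate step we restrict frequencies and polarizations, as in \cite{Mi23}. The passage to Schwartz data is a standard finite codimension argument, cf. \cite{CRS19}.

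We use the following notation. The Fourier transform is normalized by $u=\int e^{\ii x\cdot\xi}\widehat u\,d\xi$. On $\C^n$, $e\cdot e'$ is the bilinear product and $\langle e,e'\rangle=e\cdot\overline{e'}$. Real subspaces and multilinear maps are complexified without comment, while all function spaces are regarded as real spaces. We write $\|\cdot\|_p$ for the $L^p$ norm, $H^\infty=\bigcap_sH^s$, and $\chi_E$ for the characteristic function of $E$. The space $X$ consists of all $U\in L^1(\R^d;\C^n)$ with $U=PU$ and $U(-\xi)=\overline{U(\xi)}$.

The rest of the paper runs as follows. Section 2 treats the three-wave system. Section 3 contains the linear estimates for the profile equation. An approximate profile is built in Section 4, and the linearization around it is inverted in Section 5. Theorem \ref{thma} is proved in Sections 6 and 7, and Theorem \ref{thmb} in Section 8. The examples are checked in the Appendix.

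\section{The Three-Wave System}

In Sections 2--7 we assume the hypotheses of Theorem \ref{thma}. We may suppose that $A$ is Hermitian, since its skew part can be absorbed in $S$. All hypotheses and conclusions are invariant under linear changes of $x$. So we may also suppose that the $k_j$ are unit vectors in $\R^2\times\{0\}$ with
\begin{align}\label{frame}
k_{j\pm1}=-\tfrac12k_j\pm\tfrac{\sqrt3}2t_j,
\end{align}
where $t_j$ is $k_j$ rotated by $\pi/2$. We write $\eta'$ for the component of $\eta\in\R^d$ orthogonal to $\R^2\times\{0\}$. Functions on $k_j^\perp$ are regarded as functions on $\R^d$ which are constant along $k_j$. Let $\Pi_j$ be the orthogonal projection onto $E_j$. Matrices on $E_j$ are extended by zero on $E_j^\perp$.

On $Z=\prod_jL^1(\R^d;E_j)$ define the quadratic map
$$
\cN_j(v)(\eta)=2\ii^{\kappa-1}\,\Pi_j\overline{\int q(k_j)\big(v_{j+1}(\tilde\eta),v_{j-1}(-\eta-\tilde\eta)\big)d\tilde\eta}.
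$$

\begin{prop}\label{limit}
There are Gaussians $\gamma_j>0$ on $k_j^\perp$, invertible Hermitian matrices $M_j$ on $E_j$, a nonzero $v^0\in Z\cap\sS$, and a finite dimensional space $\cH$ of triples $H=(H_j)$, where $H_j\in C_0^\infty(k_j^\perp)$ takes values in the Hermitian matrices on $E_j$, with the following properties. Put $G_j=\gamma_jM_j$, $\cK=G\,D\cN(v^0)$, and for $\lambda=(\varepsilon,H)\in\R\times\cH$,
$$
(\cB\lambda)_j=G_j\big(H_j-\ii\varepsilon A(k_j)\big)v_j^0,\ \ \ \cL(v,\lambda)=v+\cK v+\cB\lambda .
$$
\begin{itemize}
\item[\rm (i)] $v^0+G\cN(v^0)=0$.
\item[\rm (ii)] The norm of $f\mapsto\cK(\chi_{\{|\eta|>L\}}\gamma f)$ on $Z$ tends to $0$ as $L\to\infty$.
\item[\rm (iii)] If $\cL(v,\lambda)=Gg$ with $g\in\sS$, then $v\in\sS$.
\item[\rm (iv)] $\cL:Z\times\R\times\cH\to Z$ has a bounded right inverse.
\end{itemize}
\end{prop}

We first need a Gaussian computation. Let $W_j$ be the centered Gaussian probability density with covariance $\Sigma_j=I+2k_jk_j^T$. The matrix $\Sigma=\sum_j\Sigma_j$ equals $6$ on $\R^2\times\{0\}$ and $3$ on its complement. In the directions $k_j$, $t_j$, $\eta'$, the eigenvalues of $\Sigma_j$ are $3,1,1$, and those of $\Sigma_{j+1}+\Sigma_{j-1}$ are $3,5,2$. Therefore
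\begin{align}\label{gamma}
\gamma_j:=\frac{W_j}{W_{j+1}*W_{j-1}}=\sqrt{5\cdot2^{d-2}}\ \exp\Big(-\frac25(\eta\cdot t_j)^2-\frac14|\eta'|^2\Big)
\end{align}
is constant along $k_j$. This is what will allow $S$ to be homogeneous.

Let $\Ex$ be the expectation for the probability measure proportional to $W_1(\eta_1)W_2(\eta_2)W_3(\eta_3)$ on $\{\eta_1+\eta_2+\eta_3=0\}$. For triples of polynomials $\phi_j(\eta_j)$, put
$$
(\cM\phi)_j=\Ex[\phi_{j+1}+\phi_{j-1}\,|\,\eta_j].
$$
On real triples, $\cM$ is symmetric for the inner product $\sum_j\Ex[\phi_j\psi_j]$.

\begin{lem}\label{hermite}
For every $m$, $\cM$ preserves the triples of Hermite polynomials of degree $m$. Moreover,
$$
\ker(I-\cM)=\R\,(k_j\cdot\eta_j)_j,\ \ \ \ker(I+\cM)=\Big\{(\vartheta_j+z\cdot\eta_j)_j:\ \sum\vartheta_j=0,\ z\in\R^d\Big\}.
$$
\end{lem}
{\bf Proof.} Gaussian conditioning gives $\Ex[\eta_j\eta_l^T]=\delta_{jl}\Sigma_j-\Sigma_j\Sigma^{-1}\Sigma_l$. Put $r_j=k_j\cdot\eta_j$ and $y_j=t_j\cdot\eta_j$. Then $r_j$, $y_j$ and the coordinates of $\eta_j'$ are independent, with variances $3/2$, $5/6$ and $2/3$. By \eqref{frame},
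\begin{align}\label{cov}
\begin{gathered}
\Ex[r_jr_{j\pm1}]=\tfrac34,\ \ \ \Ex[y_jy_{j\pm1}]=\tfrac1{12},\ \ \ \Ex[y_jr_{j\pm1}]=\mp\tfrac{\sqrt3}4,\\
\Ex[y_j\eta_{j\pm1}]=-\tfrac1{12}(5t_j\mp\sqrt3k_j),\ \ \ \Ex[\eta_j'(\eta_{j\pm1}')^T]=-\tfrac13I,
\end{gathered}
\end{align}
and the planar and primed variables are uncorrelated. So the correlation matrix of $\eta_j$ and $\eta_{j+1}$ is $C\oplus(-\frac12I)$, where
$$
C=\begin{pmatrix}1/2&\sqrt{3/20}\\-\sqrt{3/20}&1/10\end{pmatrix}.
$$
The matrix $C^TC$ has trace $14/25$ and determinant $1/25$, so $\|C\|^2=(7+2\sqrt6)/25\in(1/4,1/2)$. By Mehler's formula \cite[Chapter 4]{Ja97}, $\Ex[\,\cdot\,|\eta_j]$ maps Hermite polynomials of degree $m$ in $\eta_{j\pm1}$ to those in $\eta_j$, with norm at most $\|C\|^m$. Hence $\|\cM\|\leq2\|C\|^m<1$ in every degree $m\geq2$.

In degree $0$ the eigenvalues of $\cM$ are $2,-1,-1$. In degree $1$, each coordinate of $\eta'$ contributes $-1,\frac12,\frac12$. The planar part is block circulant, and its eigenvalues are those of $\omega C+\bar\omega C^T$ with $\omega^3=1$. For $\omega=1$ they are $1,\frac15$. For each $\omega\neq1$ the trace is $-\frac35$ and the determinant is $-\frac25$, so they are $-1,\frac25$.

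The two kernels thus have dimensions $1$ and $d+2$. The listed triples belong to them, because $\Ex[r_{j+1}+r_{j-1}|\eta_j]=r_j$ and $\sum\eta_j=0$. $\hfill\Box$\\

{\bf Proof of Proposition \ref{limit}.} {\it Step 1. The soliton.} Put $\tilde c_j=-2(-\ii)^{\kappa-1}c_j$. By (H2)(b), there is a real point $(e_1,e_2,e_3)$ at which all $c_j$, and all three partial differentials of $c_1/c_2$, are nonzero. After multiplying $e_1$ by a complex constant, we have
$$
\mu_j:=\tilde c_j(e_1,e_2,e_3)\in\R\setminus\{0\},\ \ \ \mu_1+\mu_2+\mu_3=0 .
$$
As linear forms in the $j$-th argument, $\tilde c_1$ and $\tilde c_2$ are independent. So there is $x_j\in E_j$ such that
\begin{align}\label{xj}
(\tilde c_{j-1},\tilde c_j,\tilde c_{j+1})=(1,0,-1)\ \ \mbox{when $e_j$ is replaced by $x_j$}.
\end{align}
Let $p_j=-2\ii^{\kappa-1}\Pi_j\overline{q(k_j)(e_{j+1},e_{j-1})}$. Then $\langle e_j,p_j\rangle=\mu_j$ and $\langle x_j,p_j\rangle=0$. For $\tau\in\R$ and $x\in E_j$, set
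$$
M_jx=\frac{\langle x,e_j\rangle}{\mu_j}e_j+\tau\Big(x-\frac{\langle x,p_j\rangle}{|p_j|^2}p_j\Big),\ \ \ v_j^0=W_je_j .
$$
The matrix $M_j$ is Hermitian and $M_jp_j=e_j$. It is invertible for $\tau\neq0$: pairing $M_jx=0$ with $p_j$ gives $\langle x,e_j\rangle=0$, then $x\in\C p_j$, and so $x=0$. Since $\cN_j(v^0)=-(W_{j+1}*W_{j-1})p_j$, (i) follows from \eqref{gamma}.

{\it Step 2. Compactness and regularity.} We have $\cK=\gamma\cK'$, where $(\cK'v)_j$ is obtained from $v_{j+1}*W_{j-1}$ and $v_{j-1}*W_{j+1}$ by reflection, conjugation and constant matrices. If $j,l,m$ are distinct, the lines $\R k_j$ and $\R k_l$ meet only at $0$, and therefore
\begin{align}\label{transv}
\gamma_l(\eta)\,(\gamma_j*W_m)(\eta)\lesssim e^{-c|\eta|^2}.
\end{align}
This proves (ii). Convolution with a Gaussian is compact on $L^1$ functions supported in a fixed ball. So $\cK\gamma$ and $\cK^2$ are compact, and $I+\cK$ is Fredholm.

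Under the assumption of (iii), the equation gives $|v_j|\lesssim\gamma_j$. Estimate \eqref{transv} persists when the Gaussians are replaced by the moduli of their derivatives. Hence $\cK v\in\sS$, and (iii) follows.

{\it Step 3. Surjectivity for $\tau=0$.} We claim that $Z$ is spanned by
\begin{align}\label{span}
\Ran(I+\cK),\ \ \ \cB(1,0),\ \ \ (\zeta_jW_jx_j)_j\ \mbox{ with }\ \zeta_j\in C_0^\infty(k_j^\perp;\C).
\end{align}
The span is closed, so it suffices to show that a continuous functional $\ell:Z\to\R$ which annihilates it is zero. For $v_j=W_j(\phi_je_j+\zeta_jx_j)$, the definitions and \eqref{xj} give
\begin{align}\label{Kform}
(\cK v)_j=-W_je_j\,\Ex\Big[\bar\phi_{j+1}+\bar\phi_{j-1}+\frac{\bar\zeta_{j+1}-\bar\zeta_{j-1}}{\mu_j}\,\Big|\,\eta_j\Big].
\end{align}
When $\zeta=0$, the operator $I+\cK$ therefore acts as $I-\cM$ on $\re\phi$ and as $I+\cM$ on $\im\phi$. Applying Lemma \ref{hermite} degree by degree, we find for all polynomials $\phi_j$ that
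\begin{align}\label{ellform}
\ell\big((W_j\phi_je_j)_j\big)=\sum_j\Ex\big[\psi_j^+\re\phi_j+\psi_j^-\im\phi_j\big],
\end{align}
where $\psi_j^+=c\,r_j$ and $\psi_j^-=\vartheta_j+z\cdot\eta_j$.

By dominated convergence, $\ell$ annihilates $v=(\zeta_jW_jx_j)_j$ also for affine functions $\zeta_j$ on $k_j^\perp$. Then it annihilates $\cK v$. Taking a single $\zeta_j$, real or imaginary, we obtain from \eqref{Kform} and \eqref{ellform}
\begin{align}\label{orth}
\Ex\Big[\zeta\Big(\frac{\psi^\pm_{j-1}}{\mu_{j-1}}-\frac{\psi^\pm_{j+1}}{\mu_{j+1}}\Big)\Big]=0
\end{align}
for every $j$, whenever $\zeta$ is $1$, $y_j$ or a coordinate of $\eta_j'$.

We evaluate \eqref{orth} by \eqref{cov}. For $\psi^+$ and $\zeta=y_j$ we get $c(\mu_{j-1}+\mu_{j+1})=0$, so $c=0$. For $\psi^-$, the choice $\zeta=1$ gives $\vartheta_j=s\mu_j$ for some $s\in\R$. The coordinates of $\eta_j'$ give $z'=0$, because the $\mu_j$ are not all equal. Finally, $\zeta=y_j$ gives
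$$
z\cdot\big(5(\mu_{j+1}-\mu_{j-1})t_j-\sqrt3\mu_jk_j\big)=0 .
$$
Write $\mu_j=\omega\cdot k_j$ with $\omega\in\R^2\times\{0\}$. Then $\mu_{j+1}-\mu_{j-1}=\sqrt3\,\omega\cdot t_j$, and the last identity becomes $6\mu_j\,z\cdot k_j=5\,z\cdot\omega$. Divide by $\mu_j$ and sum over $j$. Since
$$
\sum_j\frac1{\mu_j}=-\frac{\mu_1^2+\mu_2^2+\mu_3^2}{2\mu_1\mu_2\mu_3}\neq0,
$$
we get $z\cdot\omega=0$, and then $z=0$.

Polynomial multiples of $W_j$ are dense in $L^1$. So \eqref{ellform} now says that, for some $s'\in\R$,
$$
\ell\big((g_je_j)_j\big)=s'\sum_j\mu_j\,\im\int(W_{j+1}*W_{j-1})\,g_j\,d\eta,\ \ \ g_j\in L^1 .
$$
The element $\cB(1,0)$ has this form, with $g_j=-\ii\gamma_jW_j\langle A(k_j)e_j,e_j\rangle/\mu_j$. It follows that $s'\sum_j\langle A(k_j)e_j,e_j\rangle\|W_j\|_2^2=0$, so $s'=0$. For $\tau=0$, every element of $\Ran\cK$ has this form as well. Hence $\ell=-\ell\circ\cK=0$, which proves the claim.

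{\it Step 4. Choice of $\tau$ and $\cH$.} As $I+\cK$ is Fredholm, a finite dimensional space of triples $\zeta$ suffices in \eqref{span}. Surjectivity is an open condition, so the same space suffices for a small $\tau\neq0$, which we now fix. For such a $\zeta$ put $g_j=\gamma_j^{-1}\zeta_jM_j^{-1}x_j$. Since $\langle M_j^{-1}x_j,e_j\rangle=\langle x_j,p_j\rangle=0$, the Hermitian matrix
$$
H_j=|e_j|^{-2}(g_je_j^*+e_jg_j^*)
$$
maps $e_j$ to $g_j$. Thus $G_jH_jv_j^0=\zeta_jW_jx_j$. Let $\cH$ consist of these triples $H$. Then $\cL$ is onto and has finite dimensional kernel, which gives (iv). $\hfill\Box$

\section{Linear Estimates}

Put
$$
N(U,V)(\xi)=\ii^\kappa P(\xi)\int q(\xi)\big(U(p),V(\xi-p)\big)dp,\ \ \ \Lambda=\beta-d-\xi\cdot\nabla_\xi .
$$
Clearly $|N(U,V)|\lesssim|\xi|^\kappa\,|U|*|V|$. Let $a>0$ and $\varrho(t)^\sigma=a\sigma(T-t)$. The function $\widehat u=\varrho^{d-\beta}U(\varrho\xi)$ solves \eqref{PDE} with a symbol $b$ of order $\sigma$ if
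\begin{align}\label{profile}
(b+a\Lambda)U+N(U,U)=0 .
\end{align}
Equations containing $\Lambda$ are understood as ordinary differential equations, for locally absolutely continuous functions, on almost every ray from the origin.

\begin{lem}\label{resolvent}
Let $b(\xi)$ be measurable and positively homogeneous of degree $\sigma$, acting on subspaces of $\C^n$ which are constant along rays. Assume $\re\langle b(\xi)e,e\rangle\geq c_0a|\xi|^\sigma|e|^2$ on these subspaces, with $c_0>0$. If $F$ takes values in them and $\langle\xi\rangle^{-\sigma}F\in L^1$, then $(b+a\Lambda)U=F$ has a unique solution $U=RF$ in $L^1$, and
\begin{align}\label{Rbound}
\|\langle\xi\rangle^mRF\|_1\leq C(c_0)\,a^{-1}\|\langle\xi\rangle^{m-\sigma}F\|_1,\ \ \ m\geq0 .
\end{align}
\end{lem}
{\bf Proof.} Nonzero solutions of the homogeneous equation grow at least like $|\xi|^{\beta-d}e^{c_0|\xi|^\sigma/\sigma}$ along a ray, which gives uniqueness. Integrating from infinity, we obtain
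\begin{align}\label{Rform}
RF(\xi)=\frac1a\int_1^\infty\exp\Big(-\frac{s^\sigma-1}{a\sigma}\,b(\xi)\Big)F(s\xi)\,s^{d-\beta-1}ds .
\end{align}
After the substitution $s\xi\mapsto\xi$, \eqref{Rbound} follows from
$$
\int_1^\infty s^{-\beta-1}e^{-c_0|\xi|^\sigma(1-s^{-\sigma})/\sigma}ds\lesssim\langle\xi\rangle^{-\sigma}.
$$
This proves the lemma. $\hfill\Box$\\

The following form of the contraction principle will be used twice.

\begin{lem}\label{newton}
Let $\cF(x)=\cF_0+\cF_1x+\cF_2(x,x)$ be a map between Banach spaces, with $\cF_1$ bounded linear and $\cF_2$ bounded symmetric bilinear. Suppose that $\cF_1$ has a right inverse $J$, and that $8\|J\|^2\|\cF_2\|\|\cF_0\|\leq1$. Then $\cF$ has a zero $x$ with $\|x\|\leq2\|J\|\|\cF_0\|$, and $D\cF(x)$ has a bounded right inverse.
\end{lem}
{\bf Proof.} The map $y\mapsto-\cF_0-\cF_2(Jy,Jy)$ is a contraction of the ball $\|y\|\leq2\|\cF_0\|$. Take $x=Jy$ with $y$ its fixed point. Then $\cF(x)=0$ and $\|D\cF(x)J-I\|\leq1/2$. $\hfill\Box$

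\section{Approximate Profiles}

Let $\delta>0$ be small, and put
\begin{align}\label{param}
h=\delta^3,\ \ a=\delta^4,\ \ \rho_0=\delta^{1/(\kappa-1+d/2)},\ \ L=\rho_0^{-1/(4d)},\ \ \theta=Lh .
\end{align}
Note that $L\leq\delta^{-1/18}$ and $\theta\ll\rho_0$. In Sections 4 and 5 all constants are independent of $\delta$, and $o(1)$ refers to $\delta\to0$. Consider the double cones
$$
\cC_j=\{\xi\neq0:\ |\xi-(\xi\cdot k_j)k_j|\leq\theta|\xi\cdot k_j|\},\ \ \ \cC=\cC_1\cup\cC_2\cup\cC_3 .
$$
For $\xi\in\cC_j$, let $\Pi(\xi)=\Pi_j+O(\theta)$ be the orthogonal projection onto $P(\xi)E_j$. Put $\Pi=0$ outside $\cC$, and $Y=\Pi X$.

To a triple $H$ of Hermitian matrix functions on $k_j^\perp$ we associate
\begin{align}\label{lift}
\underline H(\xi)=\Pi(\xi)\,H_j\Big(\frac{\xi-(\xi\cdot k_j)k_j}{h\,\xi\cdot k_j}\Big)\,\Pi(\xi),\ \ \ \xi\in\cC_j,\ \ \xi\cdot k_j>0,
\end{align}
with $\underline H(-\xi)=-\overline{\underline H(\xi)}$ and $\underline H=0$ outside $\cC$. This function is homogeneous of degree $0$. In particular, $\underline G$ is uniformly bounded and is invertible on $\Ran\Pi$. For $\lambda=(\varepsilon,H)\in\R\times\cH$ we set
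$$
B_\lambda=\varepsilon A+\ii|\xi|^\sigma\underline H .
$$
For small $\delta$ this is a smooth symbol, and $|B_\lambda|\lesssim|\lambda||\xi|^\sigma$.

We first study \eqref{profile} restricted to $Y$. We call $h^{-d}f((\xi-k)/h)$ the {\it packet} at $k$ with {\it envelope} $f$. Convolution of packets adds the centers and convolves the envelopes. Bounds on envelopes are meant in every seminorm of $\sS$.

\begin{lem}\label{approx}
There are $\lambda_0=(\varepsilon_0,H_0)=O(\delta)$ and $V\in Y\cap C_0^\infty$ with the following properties. Put
$$
b=\ii|\xi|^\sigma\underline G^{-1}+\Pi B_{\lambda_0}\Pi,\ \ \ \mathcal E=(b+a\Lambda)V+\Pi N(V,V).
$$
\begin{itemize}
\item[\rm (i)] $V$ is a sum of packets $V_k$, $k\in\{\pm k_j,\pm2k_j\}$, supported in $|\xi-k|\leq\theta/4$. The envelope is $v_j^0+O(\delta)$ at $k_j$, and $O(h)$ at $2k_j$.
\item[\rm (ii)] $\mathcal E$ is $\Pi$ times a sum of packets at $mk_j$, $|m|\leq4$, each supported within $\theta/2$ of its center. The envelopes are $O(\delta^5)$ for $m\neq0$, and $O(h)$ for $m=0$.
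\item[\rm (iii)] $\varepsilon_0>0$ and $\varepsilon_0\sim a$.
\end{itemize}
\end{lem}
{\bf Proof.} Take $\chi\in C_0^\infty(\{|\eta|<1/4\})$ equal to $1$ near $0$. For $k=k_j,2k_j$, let $F_k$ be the packet at $k$ with envelope
$$
\chi(\eta/L)\sum_{\nu=0}^4\delta^\nu f_k^\nu(\eta),\ \ \ f_k^\nu\in\sS(\R^d;\C^n).
$$
Put $V_k=|\xi|^{-\sigma}\underline GF_k$, $V_{-k}(\xi)=\overline{V_k(-\xi)}$ and $\lambda_0=\sum_{\nu=1}^4\delta^\nu\lambda^\nu$. The coefficients $f_k^\nu$ and $\lambda^\nu=(\varepsilon^\nu,H^\nu)$ will be independent of $\delta$. Near $k=k_j,2k_j$ we have $\mathcal E=\Pi\widetilde{\mathcal E}$, where
$$
\widetilde{\mathcal E}=\ii F_k+\Pi B_{\lambda_0}V+a\Lambda V+\Pi N(V,V).
$$

All envelopes here have asymptotic power series in $\delta$ with coefficients in $\sS$. Indeed, the cut-off changes them by $O(\delta^\infty)$. With $\xi=k+h\eta$, Taylor's formula applies to the smooth functions of $\xi$, and to $G_j$ and $H_j$, whose argument in \eqref{lift} is $(\eta-(\eta\cdot k_j)k_j)/(|k|+h\eta\cdot k_j)$. The operator $a\Lambda$ acts on envelopes as $-\delta k\cdot\nabla_\eta+a(\beta-d-\eta\cdot\nabla_\eta)$.

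Two packets on different lines contribute to $\Pi N(V,V)$ only if their centers are $mk_{j+1}$ and $mk_{j-1}$ with the same $m$. Two packets on the same line contribute with an extra factor $h$. If the sum of their centers is nonzero, this follows from (H2)(a), because the envelopes lie in $E_j$ up to a relative error $O(h)$. If the sum is zero, it follows from $q(h\eta)=h^\kappa q(\eta)$.

Choose $f_{k_j}^0=-\cN_j(v^0)$ and $f_{2k_j}^0=0$. By Proposition \ref{limit}(i), $G_jf_{k_j}^0=v_j^0$, and the terms of order $\delta^0$ in $\widetilde{\mathcal E}$ vanish. Now let $1\leq\nu\leq4$, and write $f^\nu=(f^\nu_{k_j})_j$. The term of order $\delta^\nu$ at $k_j$ vanishes if
\begin{align}\label{recur}
f^\nu_{k_j}+D\cN_j(v^0)Gf^\nu+\big(H_j^\nu-\ii\varepsilon^\nu\Pi_jA(k_j)\big)v_j^0=g_j^\nu,
\end{align}
where $g^\nu\in\sS$ depends only on coefficients of lower order. By Proposition \ref{limit}(iii) and (iv), we can solve $\cL(v,\lambda^\nu)=Gg^\nu$ with $v\in\sS$. Define $f^\nu$ by \eqref{recur} with $v$ in place of $Gf^\nu$. Then $Gf^\nu=v$, so \eqref{recur} holds.

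At $2k_j$, the term of order $\delta^\nu$ is $\ii f^\nu_{2k_j}$ plus an expression in coefficients of lower order. We choose $f_{2k_j}^\nu$ to cancel it. Because of the extra factor $h=\delta^3$, we get $f_{2k_j}^\nu=0$ for $\nu\leq2$. This proves (i). The envelopes of $\mathcal E$ at $\pm3k_j$ and $\pm4k_j$ are then $O(h^2)$, and (ii) follows.

For (iii), we take the real part of the $L^2$ product of $\mathcal E$ with $V$. The skew terms drop out, and so does the nonlinear term by (H1). An integration by parts and (ii) give
\begin{align}\label{energy}
\varepsilon_0\int\langle AV,V\rangle d\xi-a\Big(\frac d2-\beta\Big)\|V\|_2^2=O(\delta^5h^{-d}).
\end{align}
Both $\int\langle AV,V\rangle d\xi$ and $\|V\|_2^2$ are comparable to $h^{-d}$. Since $\beta<d/2$ and $a=\delta^4$, we obtain (iii). $\hfill\Box$\\

By (iii), Lemma \ref{resolvent} applies to $b$ on $\Ran\Pi$, with $c_0$ independent of $\delta$. From now on $R$ denotes this resolvent, extended by $RF=R\Pi F$. We also have
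\begin{align}\label{binv}
b^{-1}=-\ii|\xi|^{-\sigma}\big(I-\ii|\xi|^{-\sigma}\underline GB_{\lambda_0}\big)^{-1}\underline G=-\ii|\xi|^{-\sigma}\big(\underline G+O(\delta)\big).
\end{align}
For packets away from the origin, the factor $a^{-1}$ in \eqref{Rbound} can be removed.

\begin{lem}\label{nonres}
Let $\rho\geq\rho_0$. Suppose that $F=\Pi F$ is supported in $\{|\xi|\sim\rho\}$, is smooth along rays, and satisfies $\|\partial_{|\xi|}^mF\|_1\leq C_mKh^{-m}$ for all $m\geq0$. Then
$$
\|RF\|_1\lesssim K\rho^{-\sigma},\ \ \ \|RF-b^{-1}F\|_1=o(1)K\rho^{-\sigma}.
$$
\end{lem}
{\bf Proof.} By uniqueness, $RF=b^{-1}F+R(-a\Lambda b^{-1})F$. Iterating, we get
$$
RF=\sum_{m<M}b^{-1}(-a\Lambda b^{-1})^mF+R(-a\Lambda b^{-1})^MF .
$$
On each ray, $b^{-1}$ is $|\xi|^{-\sigma}$ times a bounded constant matrix. Hence
$$
\|(a\Lambda b^{-1})^mF\|_1\lesssim_mK(a\rho^{1-\sigma}/h)^m\leq K(\delta\rho_0^{1-\sigma})^m .
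$$
As $\sigma-1<\kappa-1+d/2$, the number $\delta\rho_0^{1-\sigma}$ is a positive power of $\delta$. It remains to take $M$ large and apply \eqref{Rbound} to the last term. $\hfill\Box$\\

We apply Lemma \ref{nonres} to the packets of $\mathcal E$ with $m\neq0$. The cones have angular measure $O(\theta^{d-1})$, so the part of $\mathcal E$ at the origin has $L^1$ norm $O(h\theta^{d-1})$, and for this part we use \eqref{Rbound}. Since $d\geq3$,
\begin{align}\label{residual}
\|R\mathcal E\|_1\lesssim\delta^5+a^{-1}h\theta^2\lesssim\delta^5L^2=o(a).
\end{align}

\section{The Linearized Operator}

\begin{prop}\label{linear}
The operator
$$
\mathbf L(w,\lambda)=w+2RN(V,w)+RB_\lambda V,\ \ \ \mathbf L:Y\times\R\times\cH\to Y,
$$
has a right inverse whose norm is bounded as $\delta\to0$.
\end{prop}

To compare $\mathbf L$ with $\cL$, let $\Omega_j=\cC_j\cap\{|\xi-k_j|\leq\theta^{1/3}\}$. Define $\pi:Y\to Z$ and $\iota:Z\to Y$ by
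$$
(\pi w)_j(\eta)=h^d\,\Pi_j(\chi_{\Omega_j}w)(k_j+h\eta),\ \ \ \ \iota v(\xi)=h^{-d}\,\Pi(\xi)v_j\Big(\frac{\xi-k_j}h\Big)\ \mbox{ on }\Omega_j .
$$
Here $\iota v$ is extended to $-\Omega_j$ by conjugation, and by zero elsewhere. Both maps are uniformly bounded.

\begin{lem}\label{structure}
In the operator norm on $Y$,
$$
2RN(V,\cdot)=\iota\cK\pi+T_1+o(1).
$$
The operator $T_1$ is uniformly bounded. It annihilates the functions supported in $\{|\xi|\geq1/2\}$, and its range consists of such functions.
\end{lem}
{\bf Proof.} By Minkowski's inequality, it suffices to obtain uniform estimates when $w$ is replaced by a point mass at $p\in\cC$ with a unit vector $e\in\Ran\Pi(p)$, and $V$ by one of its packets. So we consider $RF$, where
$$
F(\xi)=2\ii^\kappa\,\Pi(\xi)\,q(\xi)\big(V_k(\xi-p),e\big).
$$
This function is supported in $|\xi-p-k|\leq\theta/4$. The factor $\Pi(\xi)q(\xi)|\xi|^{-\kappa}$ is constant along rays, so each radial derivative costs $O(h^{-1})$ on $|\xi|\gtrsim\rho_0$. Put $\rho=|p+k|$.

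{\it Case 1.} $p$ and $k$ lie in the same cone $\cC_j$. The vector $e$ and the envelope of $V_k$ are within $O(\theta)$ of $E_j$. So by (H2)(a), $F$ has an extra factor $\theta$ on $\cC_j$. The support of $F$ meets the other two cones only where $|\xi|\lesssim\theta$.

If $\rho\geq\rho_0$, Lemma \ref{nonres} with $K=\theta\rho^\kappa$ gives
$$
\|RF\|_1\lesssim\theta\rho_0^{-\beta}\leq\theta/\delta=o(1).
$$
If $\rho<\rho_0$, then on all three cones $|F|$ is at most $\theta\rho_0^{\kappa-1}$ times a packet with a uniformly rapidly decreasing envelope. In the variable $\xi/h$, the set $\cC\cap\{|\xi|\leq2\rho_0\}$ lies in three tubes of radius $2L\rho_0$. The integral of the envelope over these tubes is $O((L\rho_0)^{d-1})$. By \eqref{Rbound} and \eqref{param},
$$
\|RF\|_1\lesssim a^{-1}\theta\rho_0^{\kappa-1}(L\rho_0)^{d-1}=L^d\rho_0^{d/2-1}\leq\rho_0^{1/4}=o(1).
$$

{\it Case 2.} $p\in\cC_l$ and $k\in\cC_m$ with $l\neq m$. Let $j$ be the third index. Now $\rho\sim\langle p\rangle$, and Lemma \ref{nonres} gives
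$$
\|RF\|_1\lesssim\langle p\rangle^{-\beta},\ \ \ \|RF-b^{-1}F\|_1=o(1),
$$
with an additional factor $h$ if $|k|=2$. We may therefore assume that $k=\pm k_m$ and $|p|\leq\theta^{-1/2}$, and replace $RF$ by $b^{-1}F$.

Write $p=sk_l+O(\theta^{1/2})$. If $F\neq0$, the point $sk_l\pm k_m=(s\mp1)k_l\mp k_j$ is within $O(\theta^{1/2})$ of one of the three lines. This leaves two possibilities.

The first is $|p|\lesssim\theta^{1/2}$. Then $b^{-1}F$ is supported near $\pm k_m$. These terms define $T_1$.

The second is $p=\pm k_l+O(\theta^{1/2})$. Then $p\in\pm\Omega_l$, and $b^{-1}F$ is supported in $\mp\Omega_j$. By \eqref{lift}, \eqref{binv} and the boundedness of $|y||\nabla\gamma_j(y)|$ on $k_j^\perp$, we have
\begin{align}\label{freeze}
b^{-1}(\xi)\Pi(\xi)=-\ii G_j(\eta)+o(1),\ \ \ q(\xi)=q(k_j)+o(1),
\end{align}
uniformly for $\xi=k_j+h\eta\in\Omega_j$. Also $e=\Pi_le+o(1)$, and the envelope of $V_{k_m}$ is $v_m^0+o(1)$. Comparing with the definition of $\cN_j$, we see that the terms with $p\in\pm\Omega_l$ and $k=\pm k_m$ add up to $\iota\cK\pi+o(1)$. $\hfill\Box$\\

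{\bf Proof of Proposition \ref{linear}.} Lemma \ref{nonres} and \eqref{freeze} also give $RB_\lambda V=\iota\cB\lambda+o(1)|\lambda|$. Let $g\in Y$, and put $g'=g-T_1g$. By Proposition \ref{limit}(iv), we can choose $(v,\lambda)$, linearly in $g$, such that
$$
\cL(v,\lambda)=-\cK\pi g',\ \ \ \|v\|_1+|\lambda|\lesssim\|g\|_1 .
$$
Take $w=g'+\iota v$. Since $T_1^2=0$ and $T_1\iota=0$, we have $w+T_1w=g+\iota v$. Lemma \ref{structure} then yields
$$
\mathbf L(w,\lambda)=g+\iota\cK(\pi\iota v-v)+o(1)\|g\|_1 .
$$
The equation for $v$ shows that $v=\gamma f$ with $\|f\|_1\lesssim\|g\|_1$. Up to an error $O(\theta)\|v\|_1$, the function $v-\pi\iota v$ is the restriction of $v$ to a subset of $\{|\eta|>L/2\}$. By Proposition \ref{limit}(ii), it follows that $\mathbf L(w,\lambda)=g+o(1)\|g\|_1$. A Neumann series gives an exact right inverse. $\hfill\Box$

\section{Self-Similar Solutions}

{\bf Proof of (i) of Theorem \ref{thma}.} {\it Step 1. The restricted equation.} For $U\in Y$ put
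$$
\cF(U,\lambda)=U+R\big(N(U,U)+B_\lambda U\big).
$$
Since $V=R(b+a\Lambda)V$, we have
$$
\cF(V+w,\lambda)=R\mathcal E+\mathbf L(w,\lambda)+R\big(N(w,w)+B_\lambda w\big).
$$
By \eqref{Rbound}, the quadratic part has norm $O(a^{-1})$. In view of \eqref{residual} and Proposition \ref{linear}, Lemma \ref{newton} applies for small $\delta$. It gives a zero $(U_1,\lambda_1)$ of $\cF$ with
$$
\|U_1-V\|_1+|\lambda_1|=o(a),
$$
at which $D\cF$ has a bounded right inverse. Write $\lambda_0+\lambda_1=(\varepsilon_*,H_*)$. We now fix $\delta$ so small that $U_1\neq0$, $\varepsilon_*>0$, and $I+RB_{\lambda_1}$ is invertible on $Y$.

{\it Step 2. Removal of the restriction.} The formulas which define $\Pi$ and $\underline G^{-1}+\underline H_*$ remain smooth on the cones of aperture $2\theta$. Denote these extensions by $\widetilde\Pi$ and $\widetilde H$. Let $0\leq\varphi\leq1$ be smooth, even and homogeneous of degree $0$, supported inside the larger cones, and equal to $1$ exactly on $\cC$. For $\Theta>0$ define
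$$
b_\Theta=\varepsilon_*A+\ii|\xi|^\sigma\Big(\varphi\widetilde H+\Theta\,\frac{\xi_1}{|\xi|}\big(P-\varphi\widetilde\Pi\big)\Big).
$$
This is $\varepsilon_*A$ plus a smooth skew symbol. Let $R_\Theta$ be its resolvent on $\Ran P$ given by Lemma \ref{resolvent}. The bound \eqref{Rbound} is uniform in $\Theta$. The compression
$$
b_\infty=\Pi b_\Theta\Pi=b+\Pi B_{\lambda_1}\Pi
$$
does not depend on $\Theta$. Let $R_\infty=R_\infty\Pi$ be its resolvent. We claim that
\begin{align}\label{strong}
\lim_{\Theta\to\infty}\|R_\Theta F-R_\infty F\|_1=0\ \ \ \mbox{if}\ \ \langle\xi\rangle^{-\sigma}F\in X .
\end{align}

Indeed, for almost every $\xi$, the Hermitian matrix multiplying $\Theta$ has kernel $\Ran\Pi(\xi)$ in $\Ran P(\xi)$. Block inversion gives
$$
(z+b_\Theta(\xi))^{-1}\to(z+b_\infty(\xi))^{-1}\Pi(\xi),\ \ \ z>0 .
$$
In the variable $t=(s^\sigma-1)/(a\sigma)$, formula \eqref{Rform} reads $\int_0^\infty e^{-tb_\Theta(\xi)}g(t)dt$. Here $|e^{-tb_\Theta(\xi)}|\leq e^{-ct|\xi|^\sigma}$, and $g\in L^1(e^{-ct|\xi|^\sigma}dt)$ for almost every $\xi$. We have just shown convergence when $g$ is $e^{-zt}$ times a vector, and such functions span a dense subspace. So $R_\Theta F\to R_\infty F$ almost everywhere. The proof of Lemma \ref{resolvent} supplies an integrable majorant independent of $\Theta$, and \eqref{strong} follows.

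For $U\in X$ and $\Theta\leq\infty$ put
$$
\cF^\Theta(U,\lambda)=U+R_\Theta\big(N(U,U)+B_\lambda U\big).
$$
By uniqueness in Lemma \ref{resolvent}, $(I+RB_{\lambda_1})R_\infty=R$. Hence
$$
(I+RB_{\lambda_1})\cF^\infty(U,\lambda)=\cF(U,\lambda_1+\lambda),\ \ \ U\in Y .
$$
So $\cF^\infty(U_1,0)=0$, and $D\cF^\infty(U_1,0)$ has a bounded right inverse on $Y$. As $(I-\Pi)\cF^\infty(U,\lambda)=(I-\Pi)U$, this derivative is triangular with respect to $X=Y\oplus(I-\Pi)X$. It therefore has a bounded right inverse on $X$.

By the Kolmogorov--Riesz theorem, convolution with an $L^1$ function followed by multiplication by a bounded function vanishing at infinity is compact on $L^1$. Since $\kappa<\sigma$, the map
$$
(w,\lambda)\mapsto\langle\xi\rangle^{-\sigma}\big(2N(U_1,w)+B_\lambda U_1\big)
$$
is compact. By \eqref{strong}, we get $\cF^\Theta(U_1,0)\to0$ and $D\cF^\Theta(U_1,0)\to D\cF^\infty(U_1,0)$ in norm. The quadratic parts are uniformly bounded. Thus for large $\Theta$, Lemma \ref{newton} gives a zero $(U,\lambda)$ of $\cF^\Theta$ as close to $(U_1,0)$ as we wish.

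{\it Step 3. Conclusion.} For large $\Theta$ we have $U\neq0$ and $b_\Theta+B_\lambda=\varepsilon(A+S)$, where $\varepsilon>0$ and $S$ is a skew symbol of order $\sigma$. Then $U/\varepsilon$ solves \eqref{profile} with $A+S$ and $a/\varepsilon$ in place of $b$ and $a$. By \eqref{Rbound},
$$
\|\langle\xi\rangle^{m+\beta}U\|_1\lesssim\|\langle\xi\rangle^mU\|_1^2,\ \ \ m\geq0,
$$
so all moments of $U$ are finite. The corresponding solution of \eqref{PDE} has the form \eqref{selfsim}, with $\widehat\cU$ a multiple of a dilate of $U$. $\hfill\Box$

\section{Blow-Up for Schwartz Data}

In this section we identify a function with its Fourier transform, and put $\|u\|_X=\|\widehat u\|_1$. This norm dominates $\|u\|_\infty$ and is invariant under dilations. We write $A$ for $A+S$. Then
\begin{align}\label{heat}
\|e^{-tA}u\|_X\leq\|u\|_X,\ \ \ \|e^{-tA}N(u,v)\|_X\lesssim t^{-\kappa/\sigma}\|u\|_X\|v\|_X .
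\end{align}
As $\kappa<\sigma$, Picard iteration shows that \eqref{PDE} with symbol $A+B$ is locally well-posed in $X$. On compact subintervals of its lifespan, the solution depends smoothly on $(u_0,B)\in X\times L^\infty$. The estimate $\|Q_\alpha(u,u)\|_{H^s}\lesssim\|u\|_\infty\|u\|_{H^s}$ and the singular Gronwall inequality show that $H^\infty$ regularity persists on the same lifespan.\\

{\bf Proof of (ii) of Theorem \ref{thma}.} Let $t_1=1-2^{-\sigma}$. For data near $\cU$ define
$$
\Phi(u_0)(x)=2^{-\beta}u(t_1,x/2),
$$
where $u$ is the solution with symbol $A$. Define $\Phi_m$ in the same way, with the symbol $A+2^{-m\sigma}B(2^m\xi)$. By \eqref{selfsim} with $T=1$, we have $\Phi(\cU)=\cU$. On a fixed neighbourhood of $\cU$ and for large $m$,
\begin{align}\label{Phim}
\|\Phi_m-\Phi\|_{C^1}\lesssim2^{-m\sigma}.
\end{align}

Let $M=D\Phi(\cU)$. If $w(t)$ solves the linearized equation, then $Mw(0)$ is $2^{-\beta}$ times a dilate of
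$$
e^{-t_1A}w(0)-2\int_0^{t_1}e^{-(t_1-t)A}N\big(u_*(t),w(t)\big)dt .
$$
The operators $e^{-(t_1-t)A}N(u_*(t),\cdot)$ are compact, as in Section 6. They are norm continuous in $t<t_1$, and their norms are integrable by \eqref{heat}. So $M$ is a compact perturbation of an operator of norm at most $2^{-\beta}$.

Choose $r\in(2^{-\beta},1)$ such that $M$ has no spectrum on the circle of radius $r$. Let $X=X_s\oplus X_u$ be the spectral splitting along this circle, with projections $P_s$ and $P_u$. The outer part $X_u$ has finite dimension. The space
$$
\mathscr D=\{u\in X:\ \widehat u\in C_0^\infty(\R^d\setminus\{0\})\}\subset\sS
$$
is dense in $X$. So it contains a subspace $\mathscr D_0$ which $P_u$ maps isomorphically onto $X_u$.

On sequences $(w_m)_{m\geq0}$ in $X$ we use the norm $\sup_mr^{-m}\|w_m\|_X$. Given $g\in X$ and such a sequence $(f_m)$, the linear problem
\begin{align}\label{seq}
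w_0=g+z,\ \ z\in\mathscr D_0,\ \ \ w_{m+1}-Mw_m=f_m,
\end{align}
has a unique solution $(w,z)$, which depends boundedly on $(g,f)$. Indeed, we must have $P_uw_m=-\sum_{l\geq m}M^{m-l-1}P_uf_l$. This determines $z$, and then $P_sw_m$ is found by forward iteration.

Now choose a small $g$ with $\cU+g\in\mathscr D$, and a large $m_0$. Insert in \eqref{seq}
$$
f_m=\Phi_{m_0+m}(\cU+w_m)-\cU-Mw_m .
$$
Since $2^{-\sigma}<r$, \eqref{Phim} shows that the map $w\mapsto f$ has norm $O(2^{-m_0\sigma})$ at $w=0$. Its Lipschitz constant on a small ball is as small as we wish. The contraction principle gives a solution, that is,
$$
\cU+w_0\in\mathscr D,\ \ \ \cU+w_{m+1}=\Phi_{m_0+m}(\cU+w_m),\ \ \ \|w_m\|_X\lesssim r^m .
$$

Let $T=2^{-m_0\sigma}$ and $u_0(x)=2^{m_0\beta}(\cU+w_0)(2^{m_0}x)\in\sS$. Let $u$ be the solution with symbol $A+B$ and datum $u_0$. By scaling and induction on $m\geq m_0$, the function
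$$
2^{-m\beta}u\big(T-2^{-m\sigma}(1-t),2^{-m}x\big),\ \ \ 0\leq t\leq t_1,
$$
is the solution with symbol $A+2^{-m\sigma}B(2^m\xi)$ and datum $\cU+w_{m-m_0}$. So $u$ exists on $[0,T)$. As $m\to\infty$, these functions converge in $C([0,t_1];X)$ to the solution \eqref{selfsim} with blow-up time $1$. This proves \eqref{asymp}. $\hfill\Box$

\section{Global Well-Posedness for $\sigma\geq\kappa+d/2$}

{\bf Proof of Theorem \ref{thmb}.} Necessity follows from Theorem \ref{thma}. For sufficiency we follow the energy method of Lions. By (H1), a smooth solution satisfies
\begin{align}\label{en}
\sup_{t<T}\|u(t)\|_2^2+\int_0^T\|u\|_{H^{\sigma/2}}^2dt\lesssim(1+T)\|u_0\|_2^2 .
\end{align}
Since $d\geq3$, we have the standard product estimate $\|u\otimes u\|_{H^m}\lesssim\|u\|_{H^1}\|u\|_{H^{m+d/2-1}}$ for $m>0$. Put $\sigma_0=\kappa+d/2-1$. For large $s$ we obtain
\begin{align}\label{Hs}
\frac d{dt}\|u\|_{H^s}^2+c\|u\|_{H^{s+\sigma/2}}^2\lesssim\|u\|_{H^s}^2+\|u\|_{H^1}\|u\|_{H^{s+\sigma_0/2}}^2 .
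\end{align}
If $\sigma\geq\sigma_0+1$, interpolation and Young's inequality bound the last term by a small multiple of $\|u\|_{H^{s+\sigma/2}}^2$ plus $C\|u\|_{H^1}^\sigma\|u\|_{H^s}^2$. Moreover,
$$
\|u\|_{H^1}^\sigma\leq\|u\|_2^{\sigma-2}\|u\|_{H^{\sigma/2}}^2,
$$
which is integrable in time by \eqref{en}. By Gronwall's inequality, $\|u\|_{H^s}$ and hence $\|u\|_X$ stay bounded on bounded intervals. The solution is therefore global. $\hfill\Box$

\section{Appendix}

{\bf Proof of Corollary \ref{cor}.} Hypothesis (H1) is classical in case (i). In case (ii), with $J=\nabla\times u$, we have $(Q(u),u)=(J\times u,J)=0$. In case (iii), the two terms of $Q$ contribute $\frac12\int|u|^2{\rm div}\,u$ and its negative.

For (H2), take the triad \eqref{frame} and $E_j=k_j^\perp$. In case (i),
$$
q(\xi)(e,e')=\tfrac12\big((\xi\cdot e)e'+(\xi\cdot e')e\big),
$$
so $q(k_j)$ vanishes on $E_j\times E_j$. Let $\mathbf n$ be the third coordinate vector, and $e_j=z_jt_j+\mathbf n$. From $k_j\cdot t_{j\pm1}=\mp\sqrt3/2$ and $t_{j+1}-t_{j-1}=-\sqrt3k_j$ we get
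$$
q(k_j)(e_{j+1},e_{j-1})=\tfrac{\sqrt3}4(z_{j-1}-z_{j+1})\,\mathbf n\ \ \ \mbox{modulo }k_j .
$$
Hence $c_1/c_2=(z_3-z_2)/(z_1-z_3)$, which depends on each $z_j$.

In case (iii), $q(k_j)$ changes by a multiple of $k_j$. This affects neither (a) nor (b). In case (ii), $q(\xi)$ is replaced by $\xi\times q(\xi)$. As $k_j\times\mathbf n=-t_j$, the ratio becomes $z_1(z_3-z_2)/(z_2(z_1-z_3))$, which again depends on each $z_j$. $\hfill\Box$

\begin{prop}
\begin{itemize}
\item[\rm (i)] If $\kappa\geq2$, then (H1) implies (H2)(a) for all $k_j\neq0$ and $E_j\subset\Ran P(k_j)$.
\item[\rm (ii)] Let $d=n=3$, $P=\xi\xi^T/|\xi|^2$ and $Q(u)=\partial_2(u_1u)-\partial_1(u_2u)$. Then (H1) holds, and smooth solutions are global for every dissipative $A$ of order $\sigma>3/2$, although $\kappa+d/2=5/2$.
\end{itemize}
\end{prop}
{\bf Proof.} (i) Let $e_1,e_2,e_3\in\Ran P(k)$ and $T_j=e_j\cdot q(k)(e_{j+1},e_{j-1})$. The identity $c_1+c_2+c_3=0$ for the collinear triad $(s_1k,s_2k,s_3k)$ reads $\sum s_j^\kappa T_j=0$ whenever $\sum s_j=0$. For $\kappa\geq2$, the polynomials $s_1^\kappa$, $s_2^\kappa$ and $(s_1+s_2)^\kappa$ are linearly independent. So all $T_j$ vanish.

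(ii) This is the three-dimensional quasi-geostrophic nonlinearity. For $u=\nabla\phi$, the field $v=(-\partial_2\phi,\partial_1\phi,0)$ is divergence free. We have $Q(u)=v\cdot\nabla u$ and ${\rm div}\,Q(u)=v\cdot\nabla\Delta\phi$. Hence $(Q(u),u)=(Q(u),\Delta u)=0$, and $\|u\|_{H^1}$ is nonincreasing. Since $\sigma_0=3/2<\sigma$, the result follows from \eqref{Hs}, interpolation and Gronwall's inequality. $\hfill\Box$

\footnotesize
\begin{thebibliography}{99}

\bibitem{BMN99} A. Babin, A. Mahalov and B. Nicolaenko, Global regularity of 3D rotating Navier--Stokes equations for resonant domains, Indiana Univ. Math. J. {\bf 48} (1999), 1133--1176.

\bibitem{BMR14} D. Barbato, F. Morandin and M. Romito, Global regularity for a slightly supercritical hyperdissipative Navier--Stokes system, Anal. PDE {\bf 7} (2014), 2009--2027.

\bibitem{CWWW} M. Chen, B. Wang, S. Wang and M. W. Wong, On dissipative nonlinear evolutional pseudo-differential equations, Appl. Comput. Harmon. Anal. {\bf 48} (2020), 182--217. Theorem numbers refer to the arXiv version of August 2017.

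\bibitem{Ch08} A. Cheskidov, Blow-up in finite time for the dyadic model of the Navier--Stokes equations, Trans. Amer. Math. Soc. {\bf 360} (2008), 5101--5120.

\bibitem{CRS19} C. Collot, P. Rapha\"el and J. Szeftel, On the stability of type I blow up for the energy super critical heat equation, Mem. Amer. Math. Soc. {\bf 260} (2019).

\bibitem{CMZ24} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, Finite time blow-up for the hypodissipative Navier Stokes equations with a force in $L^1_tC^{1,\epsilon}_x\cap L^\infty_tL^2_x$, preprint, 2024.

\bibitem{DF24} J. Dahne and J.-L. Figueras, Self-similar singular solutions to the nonlinear Schr\"odinger and the complex Ginzburg--Landau equations, arXiv:2410.05480.

\bibitem{Go86} J. P. Gordon, Theory of the soliton self-frequency shift, Opt. Lett. {\bf 11} (1986), 662--664.

\bibitem{Ja97} S. Janson, Gaussian Hilbert Spaces, Cambridge University Press, 1997.

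\bibitem{KS74} Yu. N. Karamzin and A. P. Sukhorukov, Nonlinear interaction of diffracted light beams in a medium with quadratic nonlinearity, JETP Lett. {\bf 20} (1974), 339.

\bibitem{LR26} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Le34} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. {\bf 63} (1934), 193--248.

\bibitem{Li69} J.-L. Lions, Quelques M\'ethodes de R\'esolution des Probl\`emes aux Limites Non Lin\'eaires, Dunod, Paris, 1969.

\bibitem{Mi23} E. Miller, Finite-time blowup for the Fourier-restricted Euler and hypodissipative Navier--Stokes model equations, arXiv:2307.03434.

\bibitem{NRS96} J. Ne\v cas, M. R\r u\v zi\v cka and V. \v Sver\'ak, On Leray's self-similar solutions of the Navier--Stokes equations, Acta Math. {\bf 176} (1996), 283--294.

\bibitem{OA26} OpenAI, Finite time blowup for Navier--Stokes, manuscript, September 2026.

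\bibitem{PS01} P. Plech\'a\v c and V. \v Sver\'ak, On self-similar singular solutions of the complex Ginzburg--Landau equation, Comm. Pure Appl. Math. {\bf 54} (2001), 1215--1242.

\bibitem{Ta09} T. Tao, Global regularity for a logarithmically supercritical hyperdissipative Navier--Stokes equation, Anal. PDE {\bf 2} (2009), 361--366.

\bibitem{Ta16} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, J. Amer. Math. Soc. {\bf 29} (2016), 601--674.

\bibitem{Ts98} T.-P. Tsai, On Leray's self-similar solutions of the Navier--Stokes equations satisfying local energy estimates, Arch. Rational Mech. Anal. {\bf 143} (1998), 29--51.

\end{thebibliography}

\end{document}
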